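\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\title{Last Firings in the Kadanoff Sand Pile Model,\\ a Short Proof of Wave Pattern Emergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Last Firings in the Kadanoff Sand Pile Model}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A sand pile model lets a stack of $N$ grains collapse under a local rule until nothing can move. In the Kadanoff model KSPM($D$), a column that exceeds its right neighbor by at least $D$ grains hands one grain to each of the next $D-1$ columns. Perrot and R\'emila proved that, past $O(\log N)$ columns, the height differences of the fixed point of KSPM(3) repeat the wave $(2,1)$ with at most one interruption. Their proofs add the grains one at a time and analyze the resulting avalanches. This paper gives a short proof without avalanches. Reading the fixed point in base $-2$ produces the waves, and comparing the last firing times of nearby columns excludes a second interruption. The proof also shows that the waves begin at column $\log_2 N+O(1)$. An appendix treats every $D\geq 3$.
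\end{abstract}

\section{Introduction}

Sand piles go back to the work of Bak, Tang and Wiesenfeld on self-organized criticality \cite{btw}. The one-dimensional variant studied here, in which several grains fall together, comes from Kadanoff {\em et al.} \cite{kadanoff}. A pile with column heights $h_0\geq h_1\geq\dots$ is recorded by its differences $\sigma_k=h_k-h_{k+1}$. Throughout, $p=D-1$ is the number of grains that fall in one move.

\begin{definition}
A \emph{configuration} of KSPM($D$) is a sequence $(\sigma_k)_{k\geq 0}$ of non-negative integers with finitely many nonzero entries. Column $k$ may be \emph{fired} when $\sigma_k\geq p+1$. The firing
\begin{itemize}
\item subtracts $p+1$ from $\sigma_k$,
\item adds $p$ to $\sigma_{k-1}$ (if $k>0$),
\item adds $1$ to $\sigma_{k+p}$.
\end{itemize}
\end{definition}

A \emph{strategy} is a finite sequence of permitted firings, performed one at a time, at times $1,2,3,\dots$ A \emph{fixed point} is a configuration whose entries are all at most $p$. Exactly one fixed point can be reached from $(N,0^\omega)$, where $0^\omega$ is the infinite sequence of zeros \cite{gmp}. It is denoted by $\pi(N)$. Apart from this notation, the proofs below use no earlier result.

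Our aim is a simple proof of the main theorem of \cite{transduction}, which we obtain with an explicit bound. We write $\sigma_{[i,\infty[}$ for $(\sigma_i,\sigma_{i+1},\dots)$. A star means any finite number of repetitions, possibly none, and $[0]$ is an optional zero.

\begin{theorem}\label{th:main}
In KSPM(3), for every $N\geq 1$ there is a column $i<\log_2N+5$ such that
$$\pi(N)_{[i,\infty[}\in(2,1)^*[0](2,1)^*0^\omega .$$
Moreover, every column $i$ with this property satisfies $i>\log_2N-1$.
\end{theorem}

The pile extends over $\Theta(\sqrt N)$ columns \cite{latin}, so the \emph{waves} $(2,1)$ cover all but a vanishing fraction of it.

We know of two earlier proofs of the $O(\log N)$ bound, both due to Perrot and R\'emila. The first \cite{transduction,tcs} builds on a description of \emph{avalanches}, the firings caused by one added grain \cite{lata}. It encodes successive avalanches as words and studies the iterates of a transducer on these words. The second \cite{snowball,latin} (journal version \cite{strong}) works for every $D$ and is the closest to ours. It has two stages. A linear system satisfied by the firing counts first shows that the tail of $\pi(N)$ consists of waves and zeros. An induction on $N$ then shows that only one zero can separate the waves. This second stage again needs the structure of avalanches, together with a logarithmic bound on the column beyond which they skip no column.

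The main simplification here is Lemma~\ref{lem:last}, which replaces the whole second stage by one inequality about a single, arbitrary strategy. Looking at the last firing of each site is the standard argument behind Dhar's forbidden subconfigurations \cite{dhar}. For $D=2$ the lemma is the classical fact that the fixed point has at most one plateau \cite{gk}. Our first stage, Lemma~\ref{lem:base}, is a matrix-free form of a contraction found by Perrot and R\'emila: the ratio $-1/2$ and the quantity $N+a_0$ occur in \cite{lata}, and the halving at each column is noted in \cite{latin}. Evaluating a configuration in a base that firings preserve is also a known device, see \cite{bases}.

\section{Last firings and base $-2$}

Fix $N\geq1$ and any strategy leading from $(N,0^\omega)$ to $\sigma=\pi(N)$. Let $m$ be the largest index with $\sigma_m\neq0$, and let $a_k$ be the number of firings of column $k$. Column $0$ loses $p$ grains whenever it is fired and never gains any, so $a_0\leq N/p$.

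\subsection{Last firings}

This subsection holds for every $D$. For $D=3$, it says that once two consecutive entries are at most $1$, no further zero occurs before the end of the pile.

\begin{lemma}\label{lem:last}
If $\sigma_l,\dots,\sigma_{l+p-1}$ are all less than $p$, then $\sigma_k\neq0$ for $l+p\leq k\leq m$.
\end{lemma}

\begin{proof}
Let $t_k$ be the last time at which column $k$ is fired, with $t_k=0$ if it is never fired. After time $t_k$, entry $k$ keeps everything it receives. Hence
\begin{equation}\label{eq:last}
\sigma_k\;\geq\; p\cdot\mathbf 1(t_{k+1}>t_k)+\mathbf 1(t_{k-p}>t_k),
\end{equation}
where $\mathbf 1(\cdot)$ is the indicator of a condition, and the second term is absent if $k<p$. The hypothesis therefore gives $t_l\geq t_{l+1}\geq\dots\geq t_{l+p}$. We extend this chain by induction.

Let $l+p\leq k\leq m$ and suppose that $t_l\geq\dots\geq t_k$. The entries of index at least $k$ are initially zero, and $\sigma_m\neq 0$, so some firing changes one of them. The first such firing takes place at one of the columns $k-p,\dots,k-1$. By the chain, $t_{k-p}>0$. Two columns are never fired at the same time, so the inequality $t_{k-p}\geq t_k$ is strict. Now \eqref{eq:last} gives $\sigma_k\geq1$. It also gives $t_k\geq t_{k+1}$, since otherwise $\sigma_k\geq p+1$.\qed
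\end{proof}

\subsection{Base $-2$}

From here to the end of the proof of Theorem~\ref{th:main}, we take $D=3$. Read each suffix of $\sigma$ as an integer written in base $-2$:
\begin{equation}\label{eq:v}
v_k=\sum_{j\geq0}\sigma_{k+j}(-2)^j,\qquad\text{so that}\qquad \sigma_k=v_k+2v_{k+1}.
\end{equation}
The initial configuration has value $N$ in this base. Firing a column $k\geq1$ changes the value by $2(-2)^{k-1}-3(-2)^k+(-2)^{k+2}=0$, and firing column $0$ changes it by $-3+4=1$. Thus $v_0=N+a_0$, and
\begin{equation}\label{eq:v0}
N\leq v_0\leq 3N/2 .
\end{equation}
For example, $N=53$ gives $a_0=21$ and
$$
\begin{array}{c|*{10}{@{\quad}r}}
k&0&1&2&3&4&5&6&7&8&9\\ \hline
\sigma_k&2&0&2&2&1&0&1&2&1&0\\
v_k&74&-36&18&-8&5&-2&1&0&1&0
\end{array}
$$

Put $n=\lceil\log_2(5N)\rceil$.

\begin{lemma}\label{lem:base}
For all $k\geq n$, we have $v_k\in\{0,1\}$.
\end{lemma}

\begin{proof}
Iterating $v_k=(\sigma_{k-1}-v_{k-1})/2$ gives
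$$v_k=\frac{v_0}{(-2)^k}+\Bigl(\frac{\sigma_{k-1}}2-\frac{\sigma_{k-2}}4+\frac{\sigma_{k-3}}8-\dots\pm\frac{\sigma_0}{2^k}\Bigr).$$
By \eqref{eq:v0}, the first term has absolute value at most $\frac3{10}$. The digits lie in $\{0,1,2\}$, so the bracket lies between $-2(\frac14+\frac1{16}+\dots)=-\frac23$ and $2(\frac12+\frac18+\dots)=\frac43$. Hence the integer $v_k$ satisfies $-1<v_k<2$.\qed
\end{proof}

\subsection{From digits to waves}

\begin{proposition}\label{prop:pair}
For all $k\geq n$, we have $\sigma_k=2$ if and only if $\sigma_{k+1}=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:v} and Lemma~\ref{lem:base}, the digits $\sigma_k=0,1,2$ correspond respectively to $(v_k,v_{k+1})=(0,0),(1,0),(0,1)$. Both conditions therefore mean $v_{k+1}=1$.\qed
\end{proof}

\section{Conclusion}

Proposition~\ref{prop:pair} supplies the waves and Lemma~\ref{lem:last} limits the zeros. It remains to combine them.

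\begin{proof}[of Theorem~\ref{th:main}]
Take $i=n$ if $\sigma_n=2$, and $i=n+1$ otherwise. Then $i<\log_2N+5$. By Proposition~\ref{prop:pair}, we have $\sigma_i\neq1$, and $\sigma_{[i,\infty[}$ is a concatenation of blocks $(2,1)$ and $(0)$. Let $z$ be the first column from $i$ onward with $\sigma_z=0$. Then $z>n$, so $\sigma_{z-1}\neq2$ by the same proposition. Lemma~\ref{lem:last} with $l=z-1$ shows that $\sigma_k\neq 0$ for $z<k\leq m$. This is the required form.

Conversely, a wave has value $2+1\cdot(-2)=0$. So if $\sigma_{[i,\infty[}$ has the stated form, then $v_i=0$, and \eqref{eq:v0} gives $N\leq v_0=\sum_{k<i}\sigma_k(-2)^k<2^{i+1}$.\qed
\end{proof}

The same plan works for larger parameters. The following statement was conjectured in \cite{transduction} and proved, with a bound $O(\log N)$ for fixed $D$, in \cite{snowball,latin,strong}.

\begin{theorem}\label{th:general}
In KSPM($D$) with $p=D-1\geq2$, for every $N\geq1$ there is a column $i\leq p^2\ln(2N)+3p$ such that
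$$\pi(N)_{[i,\infty[}\in(p,\dots,2,1)^*[0](p,\dots,2,1)^*0^\omega .$$
\end{theorem}

Lemma~\ref{lem:last} applies unchanged, so only the base $-2$ computation needs a substitute. Appendix~\ref{app} provides one.

\appendix

\section{Analysis for an arbitrary $D$}\label{app}

This appendix proves Theorem~\ref{th:general} and is not needed for Theorem~\ref{th:main}. The recurrence \eqref{eq:avg}, the nesting of the intervals in Lemma~\ref{lem:flat}, and Lemma~\ref{lem:blocks} are taken from \cite{snowball,latin} and reproved here. Those papers obtain the logarithmic rate from eigenvalues and the Enestr\"om--Kakeya bound, followed by a separate argument at small scale. We obtain it directly from the nesting.

Set $a_{-p}=N$ and $a_k=0$ for $-p<k<0$. Counting what entry $k\geq 0$ gains and loses gives $\sigma_k=a_{k-p}-(p+1)a_k+pa_{k+1}$. With $d_k=a_k-a_{k+1}$, this reads
\begin{equation}\label{eq:avg}
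\sigma_k=d_{k-p}+\dots+d_{k-1}-p\,d_k .
\end{equation}
Call $(d_{k-p},\dots,d_{k-1})$ the \emph{window} of column $k$. Let $L_k$ and $U_k$ be its smallest and largest entries, and say that $k$ is \emph{flat} if $L_k=U_k$. The window of column $0$ is $(N,0,\dots,0,-a_0)$, so $U_0-L_0\leq2N$.

\begin{lemma}\label{lem:flat}
Some column $f\leq p^2\ln(2N)+p$ is flat.
\end{lemma}

\begin{proof}
Put $\theta=1-1/p$. If $k$ is not flat, the mean $\mu$ of its window satisfies $L_k<\mu\leq\theta U_k+L_k/p$. By \eqref{eq:avg}, $d_k$ is an integer in $[\mu-1,\mu]$, so
$$L_k\leq d_k\leq\theta U_k+L_k/p\leq U_k .$$
In particular $[L_{k+1},U_{k+1}]\subseteq[L_k,U_k]$.

Suppose that none of $k,\dots,k+p-1$ is flat. For each such column $j$, the nesting gives $d_j\leq\theta U_j+L_j/p\leq\theta U_k+L_{k+p}/p$. These $d_j$ form the window of $k+p$, hence
$$U_{k+p}-L_{k+p}\leq\theta\,(U_k-L_{k+p})\leq\theta\,(U_k-L_k).$$
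Let $q=\lfloor p\ln(2N)\rfloor+1$. If no column before $qp$ is flat, then the integer $U_{qp}-L_{qp}$ is at most $2N\theta^q\leq2Ne^{-q/p}<1$, so $qp$ is flat.\qed
\end{proof}

\begin{lemma}\label{lem:blocks}
If $k$ is flat, then either $\sigma_k=0$ and $k+1$ is flat, or $(\sigma_k,\dots,\sigma_{k+p-1})=(p,\dots,1)$ and $k+p$ is flat.
\end{lemma}

\begin{proof}
Let $c$ be the common value in the window of $k$. Then $\sigma_k=p(c-d_k)$ is $0$ or $p$. In the first case $d_k=c$, so $k+1$ is flat. In the second case $d_k=c-1$, and we continue by induction. If $0<j<p$ and $d_k=\dots=d_{k+j-1}=c-1$, then \eqref{eq:avg} gives $\sigma_{k+j}=p(c-d_{k+j})-j$. Since $0\leq\sigma_{k+j}\leq p$, this forces $d_{k+j}=c-1$ and $\sigma_{k+j}=p-j$. So the window of $k+p$ is constant, equal to $c-1$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:general}]
By Lemmas~\ref{lem:flat} and~\ref{lem:blocks}, $\sigma_{[f,\infty[}$ is a concatenation of blocks $(p,\dots,1)$ and $(0)$. Let $i$ be the first column from $f+p-1$ onward at which a block begins. Then $i\leq f+2p-2\leq p^2\ln(2N)+3p$. Let $z$ be the first column from $i$ onward with $\sigma_z=0$. The columns $z-p+1,\dots,z$ are all at least $f$. None of them has entry $p$, because the wave beginning there would cover $z$. Lemma~\ref{lem:last} with $l=z-p+1$ gives $\sigma_k\neq0$ for $z<k\leq m$, which is the required form.\qed
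\end{proof}

\end{document}
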